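\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{corollary}[teor]{Corollary}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[teor]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}

\numberwithin{equation}{section}

\begin{document}

\title[Brunn-Minkowski inequalities by compression]{Brunn-Minkowski inequalities in product spaces by compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main results of Ritor\'e and Yepes Nicol\'as on Brunn-Minkowski inequalities in product spaces. The first is the dimensional inequality for weakly unconditional sets and product measures with positively decreasing densities. We replace each fibre of a set by an interval whose length is the measure of the fibre. This turns one factor of the measure into Lebesgue measure and preserves all the hypotheses, so after $n$ steps the statement is the classical Brunn-Minkowski inequality.

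The same operation reduces the second result, on the product of two metric measure spaces, to an inequality for monotone functions of one variable, under weaker assumptions than the original ones.
\end{abstract}

\maketitle

\section{Introduction}

We write $\vol_n$ for Lebesgue measure on $\R^n$, and $\la$ always denotes a number in $(0,1)$. For $x,\ep\in\R^n$ put $\ep x=(\ep_1x_1,\dots,\ep_nx_n)$. A set $A\subset\R^n$ is \emph{unconditional} if $\ep A\subset A$ for all $\ep\in[-1,1]^n$, and \emph{weakly unconditional} if $\ep A\subset A$ for all $\ep\in\{0,1\}^n$. Sets of the second kind need not be convex, symmetric or connected. A function $\phi:\R\to[0,\infty)$ is \emph{positively decreasing} if it is non-decreasing on $(-\infty,0]$ and non-increasing on $[0,\infty)$.

Our starting point is the classical inequality for the Minkowski combination $(1-\la)A+\la B=\{(1-\la)a+\la b: a\in A,\ b\in B\}$; see \cite{G}.

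\begin{theorem}[Brunn-Minkowski inequality]\label{t:BM}
If $A,B,C\subset\R^n$ are non-empty Lebesgue measurable sets and $C\supset(1-\la)A+\la B$, then
\[
\vol_n(C)^{1/n}\geq(1-\la)\vol_n(A)^{1/n}+\la\,\vol_n(B)^{1/n}.
\]
\end{theorem}

Gardner and Zvavitch \cite{GZ} asked whether Gaussian measure satisfies the same inequality on convex sets containing the origin. Nayar and Tkocz \cite{NT} found a counterexample, and Eskenazis and Moschidis \cite{EM} later proved the inequality for origin-symmetric convex sets. In another direction, Livshyts, Marsiglietti, Nayar and Zvavitch \cite{LMNZ} proved it for unconditional sets and all product measures with even, positively decreasing densities. Ritor\'e and Yepes Nicol\'as removed the symmetry from both the sets and the densities. Their result is the first one that we reprove. (Statements of \cite{RY} are numbered as in its arXiv version.)

\begin{teor}[{\cite[Theorem~1.3]{RY}}]\label{t:weak}
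Let $\mu=\mu_1\times\dots\times\mu_n$, where each $\mu_i$ is a measure on $\R$ with a positively decreasing density. Let $A,B\subset\R^n$ be non-empty, weakly unconditional, measurable sets for which $(1-\la)A+\la B$ is measurable. Then
\[
\mu\bigl((1-\la)A+\la B\bigr)^{1/n}\geq(1-\la)\mu(A)^{1/n}+\la\,\mu(B)^{1/n}.
\]
\end{teor}

The proofs in \cite{LMNZ} and \cite{RY} rebuild the inequality for $\mu$ one dimension at a time. At each step they normalize two functions by their suprema and integrate over level sets. They recover the exponent by optimizing a parameter or by the reverse H\"older inequality, and they treat null sets separately. The recent methods for passing from sets to functions \cite{MMRR,CE,vH} offer other ways to perform the inductive step, but still go through a functional inequality.

Our proof changes the measure instead. We replace each fibre of a set in the first coordinate direction by the interval $[0,\ell]$, where $\ell$ is the $\mu_1$-measure of the fibre, and we replace $\mu_1$ by $\vol_1$. This \emph{compression} preserves measures, weak unconditionality and the inclusion $C\supset(1-\la)A+\la B$. After $n$ compressions the measure is $\vol_n$, and Theorem~\ref{t:BM} applies. There is no normalization, no functional inequality, no computation with exponents and no special case for null sets.

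The operation has a long ancestry. For $\mu_1=\vol_1$ it is Blaschke's shaking (see \cite{CCG}), a variant of Steiner symmetrization, and Bollob\'as and Leader \cite{BoLe} applied its discrete form to sumsets. Symmetrizing fibres with respect to another measure, or replacing a factor by a model space, is familiar in isoperimetry \cite{Eh,Ba,Ros}. We have not found it used to reduce Theorem~\ref{t:weak} to Theorem~\ref{t:BM}.

\smallskip

The second result needs some terminology. For $a,b>0$ let
\[
M_p(a,b)=\bigl((1-\la)a^p+\la b^p\bigr)^{1/p}.
\]
This is understood as a limit when $p\in\{0,\pm\infty\}$ or when $a$ or $b$ is infinite.

\begin{definition}
A \emph{metric measure space} $(X,d,\mu)$ is a metric space with a complete measure for which Borel sets are measurable. For $A,B\subset X$, let $(1-\la)A\star\la B$ be the set of points $z$ such that
\[
d(z,a)=\la\, d(a,b),\qquad d(z,b)=(1-\la)\,d(a,b)
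\]
for some $a\in A$ and $b\in B$. The space \emph{satisfies} $\BM(p)$ if
\begin{equation}\label{e:BMp}
\mu(C)\geq M_p\bigl(\mu(A),\mu(B)\bigr)
\end{equation}
for all $\la\in(0,1)$, all measurable sets $A,B$ of positive measure, and all measurable sets $C\supset(1-\la)A\star\la B$.
\end{definition}

A product $X\times Y$ carries the distance $(d_X^2+d_Y^2)^{1/2}$ and the complete product measure $\mu=\mu_X\times\mu_Y$. We call $\mu$ \emph{semifinite} if the measure of each measurable set is the supremum of the measures of its subsets of finite measure. Radon measures and $\sigma$-finite measures are semifinite.

\begin{teor}[{cf.\ \cite[Theorem~1.5]{RY}}]\label{t:product}
Let $X$ and $Y$ be metric measure spaces satisfying $\BM(1)$ and $\BM(p)$, respectively, where $-1\leq p\leq\infty$. If $\mu_X\times\mu_Y$ is semifinite, then $X\times Y$ satisfies $\BM(q)$ with $q=p/(p+1)$.
\end{teor}

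Here $q=-\infty$ if $p=-1$, and $q=1$ if $p=\infty$. Theorem~\ref{t:product} contains the version in \cite{RY}. That version assumes in addition that $\mu_X$ is $\sigma$-finite, $\mu_Y$ is locally finite, the product measure is Radon, the distances are strictly intrinsic, and the linear inequality in $X$ also holds for non-empty null sets.

Compressing the fibres in $X$ turns Theorem~\ref{t:product} into the Borell-Brascamp-Lieb inequality \cite{Bo,BL} for monotone functions on a half-line, whose short proof we include. This avoids the compact approximation, the normalization and the separate cases for $p$ in \cite{RY}. The gain is more modest than for Theorem~\ref{t:weak}, however, and we claim no new method here: the one-variable step is the standard transport argument, and its application to level sets appears in \cite[Proposition~1.4]{vH}; see also \cite{MMRR,CE}.

\smallskip

Section~\ref{s:background} fixes notation and proves two lemmas in one variable. Theorem~\ref{t:product} is proved in Section~\ref{s:product} and Theorem~\ref{t:weak} in Section~\ref{s:Rn}. These proofs are independent; the second uses only Lemma~\ref{l:linear}, Fubini's theorem and Theorem~\ref{t:BM}. Section~\ref{s:other} covers restricted classes of sets.

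\section{Background and auxiliary results}\label{s:background}

\subsection{The operation}
For $E\subset X\times Y$ and $y\in Y$, the \emph{fibre} of $E$ over $y$ is
\[
E^y=\{x\in X:(x,y)\in E\}.
\]
If a point divides the distance between two others in the ratio $\la:(1-\la)$ in each factor, then it does so in the product. Hence, if $C\supset(1-\la)A\star\la B$, then
\begin{equation}\label{e:fibres}
C^z\supset(1-\la)A^y\star\la B^{y'}\qquad\text{for all } z\in(1-\la)\{y\}\star\la\{y'\}.
\end{equation}
In Euclidean space, $\star$ is the Minkowski combination.

\subsection{The measure}
The product measure is the one obtained from measurable rectangles by Carath\'eodory's construction. The following form of Fubini's theorem does not require $\sigma$-finiteness; see \cite[Chapter~12, \S4]{Roy}.

\begin{theorem}\label{t:Fubini}
Let $\mu_X,\mu_Y$ be complete measures, let $\mu=\mu_X\times\mu_Y$, and let $E$ be measurable with $\mu(E)<\infty$. Then $E^y$ is measurable for almost every $y$, the function $y\mapsto\mu_X(E^y)$ is measurable, and its integral over $Y$ is $\mu(E)$.
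\end{theorem}

We also use Cavalieri's formula $\int f\dd\nu=\int_0^\infty\nu(\{f>s\})\dd s$, valid for every measure $\nu$ and every measurable $f\geq0$.

\subsection{Two inequalities in one variable}
The first lemma is known; see \cite[Theorem~4.1]{CSY} and \cite[Example~2.10]{RY}.

\begin{lema}\label{l:linear}
Let $\nu$ be a measure on $\R$ with a positively decreasing density $\phi$. If $S,T,U\subset\R$ are Borel sets with $0\in S\cap T$ and $U\supset(1-\la)S+\la T$, then
\[
\nu(U)\geq(1-\la)\nu(S)+\la\,\nu(T).
\]
\end{lema}

\begin{proof}
For $0<r<\phi(0)$, the set $I_r=\{\phi>r\}$ is an interval containing $0$. So $S\cap I_r$ and $T\cap I_r$ are non-empty, and their combination lies in $U\cap I_r$. By Theorem~\ref{t:BM} with $n=1$,
\[
\vol_1(U\cap I_r)\geq(1-\la)\vol_1(S\cap I_r)+\la\,\vol_1(T\cap I_r).
\]
Now integrate over $r\in(0,\phi(0))$ and use Cavalieri's formula.
\end{proof}

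The second lemma is the monotone case of the Borell-Brascamp-Lieb inequality on the line. It rests on H\"older's inequality in the form
\begin{equation}\label{e:Holder}
M_p(a,b)\,M_1(c,d)\geq M_q(ac,bd),\qquad -1\leq p\leq\infty,\quad q=\frac{p}{p+1},
\end{equation}
for $a,b,c,d\in(0,\infty)$; see \cite[Chapter~II]{HLP} or \cite[Section~10]{G}.

\begin{lema}\label{l:monotone}
Let $p,q$ be as in \eqref{e:Holder}. Let $F,G,H:(0,\infty)\to[0,\infty]$ be non-increasing, with $\alpha=\int F$ and $\beta=\int G$ positive and finite. If
\begin{equation}\label{e:FGH}
H\bigl((1-\la)s+\la t\bigr)\geq M_p\bigl(F(s),G(t)\bigr)\qquad\text{whenever } F(s),G(t)>0,
\end{equation}
then $\int H\geq M_q(\alpha,\beta)$.
\end{lema}

\begin{proof}
For $u\in(0,1)$ define $s=s(u)$ and $t=t(u)$ by
\[
\int_0^{s}F=u\alpha,\qquad \int_0^{t}G=u\beta.
\]
Since $u<1$ and $F,G$ are non-increasing, $s$ and $t$ are unique and $F(s),G(t)>0$. As inverses of increasing concave functions, $s$ and $t$ are increasing and convex, hence locally Lipschitz. Moreover, $F(s)s'=\alpha$ and $G(t)t'=\beta$ for all but countably many $u$. Substituting $z=(1-\la)s+\la t$, and using \eqref{e:FGH} and \eqref{e:Holder}, we get
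\[
\int_0^\infty H\geq\int_0^1H(z)\,z'\dd u\geq\int_0^1M_p\bigl(F(s),G(t)\bigr)\,M_1(s',t')\dd u\geq M_q(\alpha,\beta).\qedhere
\]
\end{proof}

\section{The inequality in product measure spaces}\label{s:product}

We compress a set $E\subset X\times Y$ to $\{(s,y):0<s<\mu_X(E^y)\}\subset\R\times Y$, and then apply $\BM(p)$ to the slices $E[s]$ of the compressed sets.

\begin{proof}[Proof of Theorem~\ref{t:product}]
Let $A,B,C\subset X\times Y$ be measurable, with $\mu(A),\mu(B)>0$ and $C\supset(1-\la)A\star\la B$. We may assume that $\mu(C)<\infty$. Since $\mu$ is semifinite, we may pass to subsets and assume that $\mu(A),\mu(B)<\infty$ as well.

For $E\in\{A,B,C\}$ and $s>0$ put
\[
\ell_E(y)=\mu_X(E^y),\qquad E[s]=\{y\in Y:\ell_E(y)>s\}.
\]
On the null set where $E^y$ is not measurable, we set $\ell_E(y)=0$ if $E$ is $A$ or $B$, and $\ell_E(y)=\infty$ if $E$ is $C$. By Theorem~\ref{t:Fubini} and Cavalieri's formula, the non-increasing functions
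\[
F(s)=\mu_Y(A[s]),\qquad G(s)=\mu_Y(B[s]),\qquad H(s)=\mu_Y(C[s])
\]
have integrals $\mu(A)$, $\mu(B)$ and $\mu(C)$.

Let $y\in A[s]$, $y'\in B[t]$ and $z\in(1-\la)\{y\}\star\la\{y'\}$. By \eqref{e:fibres} and $\BM(1)$ in $X$,
\[
\ell_C(z)\geq(1-\la)\ell_A(y)+\la\,\ell_B(y')>(1-\la)s+\la t.
\]
Thus $C[(1-\la)s+\la t]\supset(1-\la)A[s]\star\la B[t]$, and $\BM(p)$ in $Y$ gives \eqref{e:FGH}. By Lemma~\ref{l:monotone}, $\mu(C)\geq M_q(\mu(A),\mu(B))$.
\end{proof}

\section{The inequality for product measures on $\R^n$}\label{s:Rn}

Let $\mu=\mu_1\times\dots\times\mu_n$ be as in Theorem~\ref{t:weak}, and write $\R^n=\R\times\R^{n-1}$. For a weakly unconditional Borel set $E$, the fibre $E^y$ is non-empty exactly when it contains $0$. Define
\[
E^*=\bigl\{(s,y): 0\in E^y,\ 0\leq s\leq\mu_1(E^y)\bigr\},\qquad
\mu^*=\vol_1\times\mu_2\times\dots\times\mu_n.
\]

\begin{lema}\label{l:compression}
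Let $E,A,B,C\subset\R^n$ be non-empty, weakly unconditional Borel sets.
\begin{enumerate}
\item[(i)] $E^*$ is a Borel set, and $\mu^*(E^*)=\mu(E)$.
\item[(ii)] $E^*$ is non-empty and weakly unconditional.
\item[(iii)] If $C\supset(1-\la)A+\la B$, then $C^*\supset(1-\la)A^*+\la B^*$.
\end{enumerate}
\end{lema}

\begin{proof}
(i) The function $y\mapsto\mu_1(E^y)$ is Borel, and the fibre of $E^*$ over any $y$ has length $\mu_1(E^y)$. Apply Fubini's theorem.

(ii) The set $E^*$ contains the origin. If $(s,y)\in E^*$ and $\ep\in\{0,1\}^{n-1}$, then $E^{\ep y}\supset E^y$, so both $(s,\ep y)$ and $(0,\ep y)$ belong to $E^*$.

(iii) Let $(s,y)\in A^*$, $(t,y')\in B^*$ and $z=(1-\la)y+\la y'$. The fibres $A^y$ and $B^{y'}$ contain $0$, and $C^z\supset(1-\la)A^y+\la B^{y'}$. Hence $0\in C^z$ and, by Lemma~\ref{l:linear},
\[
\mu_1(C^z)\geq(1-\la)\mu_1(A^y)+\la\,\mu_1(B^{y'})\geq(1-\la)s+\la t.
\]
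This means that $\bigl((1-\la)s+\la t,\,z\bigr)\in C^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:weak}]
The measure $\mu$ has a bounded density, so it is inner regular. Each compact $K\subset A$ lies in $\bigcup_{\ep\in\{0,1\}^n}\ep K$, which is a compact, weakly unconditional subset of $A$, and likewise for $B$. So we may assume that $A$ and $B$ are compact. Then $C=(1-\la)A+\la B$ is also compact and weakly unconditional.

Lemma~\ref{l:compression} replaces $\mu_1$ by $\vol_1$, while keeping the measures of the three sets, their weak unconditionality and the inclusion $C\supset(1-\la)A+\la B$. The constant density $1$ is positively decreasing, so the lemma can be applied again in the second coordinate, and so on. After $n$ steps we have non-empty Borel sets $A',B',C'$ with $C'\supset(1-\la)A'+\la B'$ and
\[
\vol_n(A')=\mu(A),\qquad \vol_n(B')=\mu(B),\qquad \vol_n(C')=\mu(C).
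\]
Theorem~\ref{t:BM} for $A',B',C'$ is the required inequality.
\end{proof}

\begin{remark}
The use of Theorem~\ref{t:BM} is not circular, and that theorem also follows from Section~\ref{s:product}. For $n=1$ and compact $A,B$, the set $C$ contains $(1-\la)A+\la\min B$ and $(1-\la)\max A+\la B$, which share exactly one point. Inner regularity then gives the case $n=1$ in general. Theorem~\ref{t:product} with $X=\R$, $Y=\R^{n-1}$ and $p=1/(n-1)$ gives the inductive step for sets of positive volume. If, say, $A$ is null, it suffices to note that $C$ contains a translate of $\la B$.
\end{remark}

\section{Restricted classes of sets}\label{s:other}

Say that a family $\mathcal F$ of measurable sets satisfies $\BM(p)$ if \eqref{e:BMp} holds for all $A,B\in\mathcal F$ of positive measure and all measurable $C\supset(1-\la)A\star\la B$. The proof in Section~\ref{s:product} uses $\BM(1)$ only for the fibres of $A$ and $B$, and $\BM(p)$ only for the sets $A[s]$ and $B[t]$. The restricted statement in \cite[Corollary~3.4]{RY} imposes conditions on the sections $E(x)=\{y:(x,y)\in E\}$ in the other factor. It is not needed above, but it too follows from Lemma~\ref{l:monotone}.

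\begin{corollary}
Let $\mu_X,\mu_Y$ be $\sigma$-finite, and let $\mathcal F_X,\mathcal F_Y$ be families of subsets of $X,Y$ satisfying $\BM(1)$ and $\BM(p)$, respectively, with $p\geq-1$. Let $A,B\subset X\times Y$ have positive measure, and assume for $E=A,B$ that
\begin{enumerate}
\item[(i)] $E(x)\in\mathcal F_Y$ for all $x\in X$;
\item[(ii)] $\{x:\mu_Y(E(x))\geq a\}\in\mathcal F_X$ for almost every $a$ with $0<a<\sup_x\mu_Y(E(x))$.
\end{enumerate}
Then $\mu(C)\geq M_{p/(p+1)}(\mu(A),\mu(B))$ for every measurable $C\supset(1-\la)A\star\la B$.
\end{corollary}

\begin{proof}
Let $f(x),g(x),h(x)$ be the $\mu_Y$-measures of $A(x),B(x),C(x)$, with $h(x)=\infty$ when $C(x)$ is not measurable. Let $F,G,H$ be their non-increasing rearrangements, so that $F(s)=\sup\{a>0:\mu_X(\{f\geq a\})>s\}$, with $\sup\emptyset=0$. Their integrals are $\mu(A),\mu(B),\mu(C)$. By (i), and \eqref{e:fibres} with the factors exchanged,
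\[
\{h\geq M_p(a,b)\}\supset(1-\la)\{f\geq a\}\star\la\{g\geq b\}\qquad\text{for all } a,b>0.
\]
For almost all $a\in(0,F(s))$ and $b\in(0,G(t))$, condition (ii) shows that the set on the left has measure greater than $(1-\la)s+\la t$. Hence $H((1-\la)s+\la t)\geq M_p(a,b)$. Letting $a\uparrow F(s)$ and $b\uparrow G(t)$ gives \eqref{e:FGH}. Now apply Lemma~\ref{l:monotone} to $\min\{F,N\}\chi_{(0,N)}$, $\min\{G,N\}\chi_{(0,N)}$ and $H$, and let $N\to\infty$.
\end{proof}

\end{document}
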